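# Exact EF1 at Every Pure Nash Equilibrium, and Sharper Bounds for Round-Robin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amanatidis et al. claimed that every pure Nash equilibrium of Round-Robin is envy-free up to one good (EF1) for the agents' true additive valuations. The claim was recently refuted, and the best factor that Round-Robin guarantees was placed between $1/2$ and $2/3$. We show that a modification of Round-Robin has all the properties originally claimed, for any number of agents. It runs in polynomial time, is always EF1 for the reported values, always has a pure Nash equilibrium, and is exactly EF1 for the true values at every such equilibrium. We also improve both bounds for Round-Robin itself, to $(\sqrt5-1)/2\approx0.618$ and $7/11\approx0.636$.

## 1. Introduction

There are $n\ge2$ agents and a set $M$ of $m$ indivisible goods. Agent $i$ has a nonnegative additive valuation $v_i$. A *mechanism* receives a bid $b_i\in\mathbb R_{\ge0}^M$ from each agent and deterministically outputs a partition $(A_1,\dots,A_n)$ of $M$. There are no payments. We treat bids as additive functions.

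A bid of agent $i$ is a *best response* to the other bids $b_{-i}$ if it maximizes $v_i(A_i)$. A profile of best responses is a *pure Nash equilibrium* (PNE).

An allocation is *$\alpha$-EF1 for $i$* with respect to a function $u$ if every nonempty $A_j$ contains a good $g$ with $u(A_i)\ge\alpha\,u(A_j\setminus\{g\})$. EF1 means $\alpha=1$. A PNE is $\alpha$-EF1 if its allocation is $\alpha$-EF1 for every $i$ with respect to $v_i$.

A *picking sequence* lets agents take turns. At her turn an agent receives the available good on which she bids most, with ties broken by a fixed order. Only the strict ranking induced by her bid therefore matters. The sequence is *recursively balanced* if it consists of rounds in which every agent has one turn, except that the last round may be truncated. *Round-Robin* uses the order $1,\dots,n$ in every round.

### Previous results

No truthful mechanism is always EF1, even for two agents [4]. Amanatidis, Birmpas, Fusco, Lazos, Leonardi and Reiffenhäuser [1] therefore asked for a mechanism whose equilibria always exist and are always fair. Round-Robin always has a PNE [1, 6], and the main theorem of [1] asserted that all its PNE are EF1.

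This is true for two agents, but Amanatidis, Aziz, Birmpas, Fusco, Leonardi and Reiffenhäuser [2] gave a three-agent counterexample. Let $\alpha_{\rm RR}$ be the largest $\alpha$ such that every PNE of Round-Robin is $\alpha$-EF1. Define $\alpha_{\rm RB}$ in the same way over all recursively balanced sequences. The best known bounds are those of [2]:
$$\tfrac12\le\alpha_{\rm RB}\le\alpha_{\rm RR}\le\tfrac23 .$$
The lower bound for Round-Robin also follows from [3]. Determining these factors is the central open question of [2].

The other standard EF1 algorithm, envy-cycle elimination, does worse. For $n\ge4$, each variant studied in [5] has a PNE that is not $\alpha$-EF1 for any $\alpha>0$. To our knowledge, for $n\ge3$ no EF1 algorithm was known whose PNE always exist and are all EF1.

### New results

Our main theorem gives such an algorithm, in exactly the model of [1].

**Theorem 1.** There is a deterministic polynomial-time mechanism, for any number of agents and goods, with the following properties.

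- **(a)** At every bid profile, the allocation is EF1 for every agent with respect to her bid. Thus a truthful agent is guaranteed EF1 whatever the others do.
- **(b)** Every instance has a PNE, which can be computed in polynomial time.
- **(c)** If $b_i$ is a best response to $b_{-i}$, the allocation is EF1 for $i$ with respect to $v_i$. Thus every PNE is EF1.

The mechanism coincides with Round-Robin unless some bid has exactly one positive entry.

The other two theorems concern unmodified picking sequences. Let $\varphi=(1+\sqrt5)/2$.

**Theorem 2.** In every recursively balanced picking sequence, if agent $i$ plays a best response, the allocation is $(1/\varphi)$-EF1 for $i$ with respect to $v_i$.

**Theorem 3.** For every $\alpha>7/11$, some instance has a PNE of Round-Robin that is not $\alpha$-EF1.

Together they give
$$0.618<1/\varphi\le\alpha_{\rm RB}\le\alpha_{\rm RR}\le7/11<0.637 .$$
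This reduces the gap from $1/6$ to less than $0.019$, although it does not close it.

### Sources of ideas

The mechanism has the outer structure of the mechanisms of implementation theory [7, 8]. Agreement among the other agents restricts a deviator, and otherwise a modulo game selects an agent who may propose the outcome. Thomson [9] implements envy-freeness for divisible goods by letting agents permute bundles.

The difficulty here is property (a). It prevents the selected agent from dictating the outcome, so we must show that an agent who lacks EF1 can gain without destroying anyone else's EF1. For this we adapt the secretive-agent partitions of Arunachaleswaran, Barman and Rathi [10] and the top-trading cycle argument for chores of Bhaskar, Sricharan and Vaish [11]. The equilibrium in (b) is the bluff profile of Aziz, Goldberg and Walsh [6].

Theorem 2 compares two executions, as do [1, 2], but uses a new deviation. Its threshold resembles the golden-ratio rules of online packet scheduling [12]. Theorem 3 uses the auxiliary deadline agents of [2], with a different main opponent, different values and a different analysis. All proofs below are self-contained.

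## 2. Two elementary facts

**Fact A.** Fix a picking sequence and the rankings of all agents but $i$. Any way of choosing available goods at $i$'s turns is realized by some bid.

Indeed, she can rank the chosen goods first, in the order in which they are chosen.

In a run of Round-Robin, let $g_{a,t}$ be the good that agent $a$ receives in round $t$. Call a set *thin* if it contains no good from round 1 and at most one good from each later round.

**Fact B.** If $Z$ is thin, then $b_a(Z)\le b_a(A_a)$ for every agent $a$.

Indeed, a good from round $t+1$ was available when $a$ received $g_{a,t}$. Every bundle becomes thin once its first good is removed, so Round-Robin is EF1 with respect to the bids.

## 3. A mechanism whose equilibria are exactly EF1

### 3.1 Definition

A *proposal* is an allocation in which each agent $a$'s bundle is split into a single good $h_a$, its *head*, and a possibly empty set $P_a$, its *body*. Proposals exist only when $m\ge n$. Given the bids, agent $a$ *accepts* the body $P_\ell$ if
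$$b_a(h_a)+b_a(P_\ell)\ge\max_r b_a(P_r).$$

A proposal is *flexible for $i$* if, for every $\ell$, the agents other than $i$ can be matched to the bodies other than $P_\ell$ so that each accepts her match. A proposal is *valid* if every agent accepts her own body and the proposal is flexible for every agent. Validity can be checked by $n^2$ bipartite matching computations.

Consider a pair consisting of a number $z\in\{1,\dots,n\}$ and a proposal. It is described by $1+n+m$ integers in $\{1,\dots,m\}$: the number $z$, the heads, and the owner of each good. Its *code* is the integer with these digits in base $m+1$. An *appeal* is a bid with exactly one positive entry, where that entry is a code. An appeal is still a bid, and it defines an additive function and a ranking as usual.

**Mechanism (Round-Robin with appeals).**

1. If nobody appeals, or if exactly one agent appeals and the other $n-1$ bids induce the same ranking, run Round-Robin.
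2. Otherwise, let $s\in\{1,\dots,n\}$ be congruent modulo $n$ to the sum of the numbers $z$ in all appeals. If agent $s$ appeals and her proposal is valid, output it. If not, run Round-Robin.

The mechanism runs in polynomial time.

Call $b_{-i}$ *unanimous* if it contains no appeal and all its bids induce the same ranking. In that case step 1 applies whatever $i$ bids.

Call a proposal *available to $i$* if it is flexible for $i$ and every agent $a\ne i$ accepts her own body. This condition does not depend on $b_i$.

**Lemma 4.** If $b_{-i}$ is not unanimous, agent $i$ can make the mechanism output any proposal available to her.

*Proof.* She appeals with that proposal, places her positive entry on her head $h_i$, and chooses $z$ so that $s=i$. Either another agent also appeals or the others' rankings differ, so step 2 applies.

Her bid is zero on all bodies, so she accepts every body. It remains to check flexibility for each $i'\ne i$. Given $\ell$, take the matching provided by flexibility for $i$, and let $i$ replace $i'$ in it. Hence the proposal is valid. ∎

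### 3.2 Unanimous opponents

**Lemma 5.** Suppose that in Round-Robin all agents other than $i$ report the same ranking $\sigma$.

1. Every best response of $i$ yields an allocation that is EF1 for $i$ with respect to $v_i$.
2. If $\sigma$ is the order in which the goods are allocated under truthful bids, then $\sigma$ is a best response of $i$.

*Proof.* Let $i$ have $k$ turns, and let $q_r$ be the number of turns of other agents before her $r$th turn. For $S\subseteq M$, let $p_S(g)$ count the goods outside $S$ that precede $g$ in $\sigma$. We claim that she can obtain $S=\{s_1,\dots,s_k\}$, in this order, if and only if
$$p_S(s_r)\ge q_r\qquad(r=1,\dots,k).\tag{1}$$

The condition is necessary because the $q_r$ earlier picks of the others lie outside $S$ and precede $s_r$.

For sufficiency, let her pick $s_1,s_2,\dots$ in order. Suppose another agent takes a good of $S$, and let $s_r$ be the first good so taken. This happens before $i$'s $r$th turn. Up to then the others have taken fewer than $q_r$ goods, and $i$ has taken only goods of $S$. By (1), some good preceding $s_r$ is still available, a contradiction. This proves the claim.

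The function $p_S$ is nondecreasing along $\sigma$, and $q_r$ increases with $r$. So (1) remains true when $S$ is sorted according to $\sigma$. We use this sorted order from now on.

*Part 1.* Let $S$ be the bundle obtained by a best response. Fix $j\ne i$, and let $g=g_{j,r+1}$ with $r\ge1$. Round $r$ is complete, so $r\le k$. The good $g$ is taken after $i$'s $r$th turn, so $p_S(g)\ge q_r$.

Replace $s_r$ by $g$ in the sorted list, and call the new set $S'$. The new list satisfies (1):

- For $g$, we have $p_{S'}(g)\ge p_S(g)\ge q_r$.
- For $s_t$ with $t>r$, the count gains $s_r$ and loses at most $g$.
- For $s_t$ with $t<r$, the count can fall only if $g$ precedes $s_t$. In that case $p_{S'}(s_t)\ge p_{S'}(g)\ge q_r\ge q_t$.

So $i$ can obtain $S'$, and therefore $v_i(s_r)\ge v_i(g_{j,r+1})$. Summing over $r$ proves EF1.

*Part 2.* If all agents report $\sigma$, the goods are allocated in the order $\sigma$. Then $i$ receives her truthful bundle, whose $r$th good has position $q_r+r$. In any bundle she can obtain, (1) shows that the $r$th good in sorted order has position at least $q_r+r$. That good was available at her $r$th turn in the truthful run, so it is worth at most her $r$th truthful pick. ∎

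### 3.3 Making a partition flexible

In this subsection, fix a set $R$ of $n-1$ agents and a set $G$ of goods. Fix also tolerances $\tau_a\ge0$ such that
$$b_a(g)\le\tau_a\qquad(a\in R,\ g\in G).\tag{2}$$

A *family* is a list of $n$ pairwise disjoint, possibly empty subsets of $G$, called *bins*. The bins need not cover $G$. Agent $a$ *accepts* a bin $P$ if $b_a(P)+\tau_a\ge b_a(P')$ for every bin $P'$. In particular she accepts her *favourite* bins, those that maximize $b_a$.

An *assignment* of $R'\subseteq R$ places the agents of $R'$ in distinct bins that they accept. Unoccupied bins are *free*, and at least one bin is always free. A family is *flexible* if each bin is free in some assignment of all of $R$.

Given an assignment, a *chain* from a bin $P$ is a sequence of distinct bins that starts at $P$ and ends at a free bin, in which each bin but the last is occupied by an agent who accepts the next. A free bin alone is a chain. *Shifting* each of these agents to the next bin gives an assignment in which $P$ is free.

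**Lemma 6 (shrinking).** Start with an assignment of $R'\subseteq R$. By deleting goods from occupied bins and permuting the agents among occupied bins, we can reach an assignment in which every bin has a chain. The free bins are unchanged.

*Proof.* Suppose the set $D$ of bins without a chain is nonempty. All bins in $D$ are occupied, and their occupants accept only bins in $D$.

Let each occupant of a bin in $D$ point to one of her favourite bins, which must lie in $D$. This creates a cycle, possibly a loop. Move the agents along that cycle. Now some agent $a$ occupies a favourite bin in $D$. That bin is nonempty, since otherwise she would accept every bin, including a free one.

Delete one good from her bin. By (2), she still accepts it. Every other agent still accepts her own bin, because that bin is unchanged and no bin has grown.

Recompute $D$ and repeat. Each iteration deletes a good, so the process ends with $D=\emptyset$. ∎

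**Lemma 7 (growing).** If a family is flexible and $g\in G$ lies in no bin, then $g$ can be added to some bin so that the family stays flexible.

*Proof.* Choose an assignment $\pi$ of $R$ that maximizes $\sum_a b_a(\pi(a))$, and let $Q$ be its free bin. No agent strictly prefers $Q$ to her own bin. Otherwise she would accept $Q$, and moving her there would increase the sum.

Fix any bin $P$. We first show that $P$ has a chain under $\pi$. Let $\pi'$ be an assignment of $R$ that leaves $P$ free. Starting at $P$, repeatedly move from an occupied bin $\pi(a)$ to $\pi'(a)$. This map is injective and never takes the value $P$. So no bin repeats, and the walk ends at $Q$.

Shift along a *shortest* chain from $P$. In the resulting assignment $P$ is free, and still nobody strictly prefers $Q$ to her own bin. This is clear for unmoved agents and for an agent moved into $Q$. Any other moved agent does not accept $Q$, because the chain is shortest. She does accept her new bin, so she prefers it to $Q$.

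Now add $g$ to $Q$. In the assignment just constructed, an agent $a$ in a bin $P'\ne Q$ has
$$b_a(P')+\tau_a\ge b_a(Q)+b_a(g),$$
so she still accepts $P'$. An agent in $Q$ still accepts the enlarged bin. Since $Q$ was chosen independently of $P$, the new family is flexible. ∎

**Corollary 8.** Let $j\in R$, and suppose an assignment of $R\setminus\{j\}$ leaves the two bins $Z$ and $Z'$ free. Then some flexible family partitions $G$ and has a bin that contains $Z$ or contains $Z'$.

*Proof.* Apply Lemma 6. Shift along a chain from a favourite bin of $j$, and place $j$ in that bin. This gives an assignment of $R$ whose free bin is $Z$ or $Z'$.

Apply Lemma 6 again. The free bin is unchanged and every bin has a chain, so the family is flexible. Finally, use Lemma 7 to add the missing goods of $G$ one at a time. ∎

### 3.4 Improving on an unfair Round-Robin outcome

Corollary 8 does not let us choose which of $Z$ and $Z'$ is preserved. We therefore construct two sets such that either one benefits the deviating agent.

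**Lemma 9.** Suppose that Round-Robin on the bids $b$ gives an allocation $A$ that is not EF1 for $i$ with respect to $v_i$. Then some proposal available to $i$ gives her value greater than $v_i(A_i)$.

*Proof.* Some agent $j\ne i$ has $v_i(A_j\setminus\{g_{j,1}\})>v_i(A_i)$. In particular $|A_j|\ge2$, so round 1 is complete. Put $P_a=A_a\setminus\{g_{a,1}\}$ for every $a$. Then
$$v_i(P_j)>v_i(A_i).\tag{3}$$

*Step 1: a head and two bodies for $i$.* We find a good $h_i\in\{g_{i,1}\}\cup P_j$ and disjoint thin sets $Z,Z'\subseteq(P_i\cup P_j)\setminus\{h_i\}$ such that
$$v_i(h_i)+\min\{v_i(Z),v_i(Z')\}>v_i(A_i).\tag{4}$$

If some $g\in P_j$ has $v_i(g)>v_i(g_{i,1})$, take
$$h_i=g,\qquad Z=P_i,\qquad Z'=P_j\setminus\{g\}.$$
Then (4) holds for $Z$ by the choice of $g$, and for $Z'$ by (3).

Otherwise, $g_{i,1}$ is worth at least as much to $i$ as every good of $P_j$. By (3) we have $v_i(P_j)>v_i(P_i)$. So some round $t\ge2$ has $v_i(g_{j,t})>v_i(g_{i,t})$, where the right side is read as $0$ if $i$ has no turn in round $t$. Take
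$$h_i=g_{i,1},\qquad Z=(P_i\setminus\{g_{i,t}\})\cup\{g_{j,t}\},\qquad Z'=P_j\setminus\{g_{j,t}\}.$$
Both sets are thin. Inequality (4) holds for $Z$ by the choice of $t$. It holds for $Z'$ because $v_i(h_i)+v_i(Z')\ge v_i(P_j)$.

*Step 2: heads for the others.* Let $R$ be the set of agents other than $i$, and let $H$ be the set of first-round goods other than $h_i$. Consider the injections $a\mapsto h_a$ from $R$ to $H$ with $b_a(h_a)\ge b_a(g_{a,1})$ for all $a$. One of them is $h_a=g_{a,1}$. Choose one that maximizes $\sum_a b_a(h_a)$.

Put $\tau_a=b_a(h_a)$ and $G=M\setminus\{h_1,\dots,h_n\}$. By maximality, an unused good of $H$ has $b_a$-value at most $\tau_a$. A good from a later round has $b_a$-value at most $b_a(g_{a,1})\le\tau_a$. So (2) holds.

*Step 3: the bodies.* The sets $Z$, $Z'$ and $P_a$ for $a\notin\{i,j\}$ form a family of $n$ thin subsets of $G$. By Fact B, every bin $P$ of this family satisfies
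$$b_a(P)\le b_a(A_a)\le\tau_a+b_a(P_a)\qquad(a\in R).$$
Placing each $a\in R\setminus\{j\}$ in $P_a$ is therefore an assignment, and it leaves $Z$ and $Z'$ free.

By Corollary 8, some flexible family partitions $G$ and has a bin containing $Z$ or $Z'$. Make that bin the body of $i$. Distribute the other bins according to an assignment of $R$ that leaves it free. With the heads $h_1,\dots,h_n$, this is a proposal available to $i$. By (4), it gives her more than $v_i(A_i)$. ∎

### 3.5 Proof of Theorem 1

**(a)** Round-Robin is EF1 with respect to the bids by Fact B. In a valid proposal, each agent bids at least as much on her bundle as on any body. So removing the head of another bundle removes her envy.

**(b)** Let $\sigma$ be the order in which truthful Round-Robin allocates the goods. Let every agent bid $m,m-1,\dots,1$ along $\sigma$. These bids are not appeals: appeals exist only when $m\ge n\ge2$, and then these bids have at least two positive entries. Every agent thus faces unanimous opponents, and any unilateral deviation still leads to Round-Robin. By Lemma 5(2), the profile is a PNE.

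**(c)** If $b_{-i}$ is unanimous, apply Lemma 5(1). Otherwise, suppose the outcome $A$ is not EF1 for $i$ with respect to $v_i$. By Lemma 4, it suffices to find a proposal available to $i$ that she strictly prefers.

If $A$ was produced by Round-Robin, Lemma 9 provides one.

If $A$ is a valid proposal, then some body $P_j$ has $v_i(P_j)>v_i(A_i)$. Keep all heads in place and give $P_j$ to $i$. By flexibility for $i$, the other bodies can be matched to other agents who accept them. The heads and the collection of bodies have not changed, so the new proposal is still flexible for $i$. It is therefore available to her, and it gives her at least $v_i(P_j)>v_i(A_i)$.

In both cases $b_i$ is not a best response. ∎

## 4. The golden-ratio guarantee

*Proof of Theorem 2.* Fix all bids, and call the resulting execution the *reference run*. Write $v=v_i$, and let $e_1,\dots,e_k$ be the goods that $i$ receives, in order. Fix $j\ne i$ with $A_j\ne\emptyset$. Let $B$ be $A_j$ without its first good, and put $U=A_i\cup B$.

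We construct a deviation that gives $i$ value at least $v(U)/\varphi^2$. If her bid is a best response, this yields $\varphi^2v(A_i)\ge v(A_i)+v(B)$. Since $\varphi^2-1=\varphi$, the theorem follows.

**The deviation.** Execute the reference run and the deviating run side by side. At any time, let $X$ and $Y$ be their respective sets of available goods. Call a good *live* if it belongs to $U\cap X\cap Y$. A good that stops being live never becomes live again.

If a live good exists at $i$'s $t$th turn, let $w_t$ be the largest value of a live good. She then acts as follows.

1. If $e_t$ is live and $v(e_t)\ge w_t/\varphi$, she takes $e_t$.
2. Otherwise she takes a live good of value $w_t$. If $e_t$ was live, we say that $e_t$ is *skipped*.

Once no good is live, she picks arbitrarily. By Fact A, some bid realizes this behaviour.

For $0\le t\le k$, let *moment $t$* be the time just before her $(t+1)$st turn, or the end of the run if $t=k$. Let $T$ be the first moment at which no good is live.

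Call her first $T$ deviating picks *taken*. A skipped good $e_t$ is not taken at turn $t$, because its value is below $w_t$. It leaves $X$ at that turn, so it is not taken later either. Call the goods of $U$ that are neither taken nor skipped *lost*.

**Claim.** For $0\le t\le T$, at most $t$ lost goods have stopped being live by moment $t$.

To prove this, track $d=|X\setminus Y|=|X|-|X\cap Y|$, which starts at $0$. Consider a turn at which $x$ is picked in the reference run and $y$ in the deviating run. Then $|X|$ falls by one and $|X\cap Y|$ falls by at most two. So $d$ increases only if $x$ and $y$ are distinct members of $X\cap Y$, and then it increases by one.

This cannot happen at the turn of an agent other than $i$, because she uses the same strict ranking in both runs. At one of $i$'s first $T$ turns, it happens only when she skips a good. Hence $d\le s_t$ at moment $t$, where $s_t$ is the number of goods skipped so far.

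By recursive balance, $j$ has had at most $t+1$ turns by moment $t$. So $U\setminus X$ consists of $e_1,\dots,e_t$ and at most $t$ goods of $B$. Every non-live good of $U$ lies in $U\setminus X$ or in $X\setminus Y$, so there are at most $2t+s_t$ of them. They include $t$ taken goods and $s_t$ skipped goods. At most $t$ are therefore lost, which proves the claim.

**Accounting.** By the claim, there are at most $T$ lost goods. Order them by the time at which they stop being live. The claim at moment $t-1$ shows that the $t$th lost good is still live at $i$'s $t$th turn. Its value is therefore at most $w_t$.

For $t\le T$, let $x_t$ be the value of the good taken at turn $t$. Let $y_t$ be the value of the good skipped at that turn, or $0$ if there is none. Then
$$v(U)\le\sum_{t=1}^T(x_t+y_t+w_t).$$

Under rule 1, $y_t=0$ and $w_t\le\varphi x_t$, so the summand is at most $(1+\varphi)x_t=\varphi^2x_t$.

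Under rule 2, $w_t=x_t$ and $y_t\le x_t/\varphi$, so the summand is at most $(2+1/\varphi)x_t=\varphi^2x_t$.

Hence $\sum_t x_t\ge v(U)/\varphi^2$, as required. ∎

## 5. The upper bound of 7/11

### 5.1 The instance

Let $k$ be a positive multiple of $6$. There are $n=k+2$ agents. The goods are
$$E=\{e_1,\dots,e_k\},\qquad C=\{c_1,\dots,c_k\},$$
together with $k$ *private* goods for each of the agents $3,\dots,k+2$. Thus $m=nk$, and Round-Robin has exactly $k$ complete rounds.

Every agent other than agent 1 values every good at $1$. Each of them always receives $k$ goods, so any bid is a best response. We fix their rankings as follows.

- Agent 2's ranking begins $c_1,c_2,\dots,c_k,e_k,e_{k-1},\dots,e_1$.
- For $1\le t\le k$, agent $t+2$ ranks first $t-1$ of her private goods, then $e_t$, then her remaining private goods. All other goods follow, with those of $C$ last.

If agent 1 ranks $e_1,\dots,e_k$ first, she receives $E$. Indeed, by induction on $t$, in round $t$ she takes $e_t$, agent 2 takes $c_t$, and every other agent takes one of her own private goods.

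Two further facts hold whatever agent 1 bids.

**(D1)** The goods $e_t$ and $c_t$ are allocated by the end of round $t$.

Each is in position $t$ of some agent's ranking, and an agent's top $t$ goods are gone after her $t$th turn.

**(D2)** Every good of $C$ goes to agent 1 or agent 2.

At each turn before round $k$, more than $k$ goods are available, so an agent who ranks $C$ last takes none of $C$. After agent 2's turn in round $k$, no good of $C$ remains.

Write $[\cdot]$ for an indicator, and define
$$\delta_t=\sum_{r\ge1}2^{-r}\,[\,t\le k/2^r\,]\in[0,1).$$
Define an additive weight $w$ that is zero on private goods, with
$$w(e_t)=4+\delta_t+2\,[\,t>5k/6\,],\qquad w(c_t)=7+\delta_t .$$
Since $\sum_t\delta_t=\sum_{r\ge1}2^{-r}\lfloor k/2^r\rfloor\ge k/3-1$, we have
$$w(E)\ge\frac{14k}3-1,\qquad w(C)\ge\frac{22k}3-1.\tag{5}$$
Agent 1's valuation will be a small perturbation of $w$.

### 5.2 What agent 1 can obtain

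Fix any bid of agent 1, and let $S=A_1\cap(E\cup C)$.

**Lemma 10.** Let $L\subseteq C\cup E$ be an initial segment of agent 2's ranking. Let $\theta\ge0$, and suppose $F=\{e_t:t\le\theta\}$ is disjoint from $L$. Put $y=|S\cap L|$ and $f=|S\cap F|$. Then
$$y+f\le\theta\qquad\text{or}\qquad 2y+f\le|L|+1 .$$

*Proof.* Assume $y+f>0$. Agent 1 takes her last good of $L\cup F$ in some round $\rho\ge y+f$.

If that good is in $F$, then $\rho\le\theta$ by (D1).

If it is in $L$, it was available at each of agent 2's first $\rho-1$ turns. So those $\rho-1$ picks lie in $L$, and $y+\rho-1\le|L|$. ∎

**Lemma 11.** $w(S)\le14k/3+5$.

*Proof.* Assume $S\ne\emptyset$, and define:

- $h=k+1-|S|$, so that $1\le h\le k$;
- $x=|S\cap C|$;
- $u=|S\cap\{e_t:t>5k/6\}|$;
- $z=|S\cap\{e_t:t>k-h\}|$;
- $\Delta=\sum_{e_t\in S}\delta_t+\sum_{c_t\in S}\delta_t$.

Then
$$w(S)=4(k+1-h)+3x+2u+\Delta.\tag{6}$$
We derive three inequalities.

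First, by (D1), $S$ contains at most $k/2^r$ goods with index at most $k/2^r$. Hence
$$\Delta\le\sum_{r\ge1}k\,4^{-r}=k/3.\tag{7}$$

Second, for $r\ge0$, apply Lemma 10 with $L=\{c_t:t\le k/2^r\}$ and $\theta=k/2^{r+1}$. Call the two counts $y_r$ and $f_r$. Either alternative of the lemma gives $y_r+f_r/2\le k/2^{r+1}+1/2$. By the definition of $\delta_t$,
$$x+\Delta=\sum_{r\ge0}2^{-r}\Big(y_r+\frac{f_r}2\Big)\le\frac{2k}3+1.\tag{8}$$

Third, apply Lemma 10 with $L=C\cup\{e_t:t>k-h\}$ and $\theta=k-h$. Here $y=x+z$ and $y+f=|S|=\theta+1$. So the second alternative holds, and it reads $(x+z)+(k+1-h)\le k+h+1$. That is,
$$x+z\le2h.\tag{9}$$

If $h\le k/6$, then $u\le z+k/6-h$. By (6), (7) and (9),
$$w(S)\le\frac{14k}3+4+(3x+2z-6h)\le\frac{14k}3+4 .$$

If $h>k/6$, then $u\le z$. By (6), (8) and (9),
$$w(S)\le4(k+1-h)+2(x+z)+(x+\Delta)\le\frac{14k}3+5 .$$
This proves the lemma. ∎

### 5.3 Proof of Theorem 3

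Let $v_1(g)=w(g)-1/\sqrt k$ for $g\in C$, and let $v_1(g)=w(g)$ for all other goods. Let agent 1 play a best response to the rankings above. One exists because there are finitely many rankings. The resulting profile is a PNE.

Put $x=|A_1\cap C|$. Agent 1 could obtain $E$, so (5) and Lemma 11 give
$$\frac{14k}3-1\le v_1(A_1)\le\frac{14k}3+5-\frac{x}{\sqrt k}.$$
Hence $x\le6\sqrt k$.

By (D2), $A_2$ contains all but $x$ goods of $C$. Every good is worth less than $8$ to agent 1. So for every $g\in A_2$,
$$v_1(A_2\setminus\{g\})\ge v_1(C)-8(x+1)\ge\frac{22k}3-49\sqrt k-9 .$$

For large $k$, this PNE is therefore $\alpha$-EF1 only if
$$\alpha\le\frac{14k/3+5}{22k/3-49\sqrt k-9}.$$
The right side tends to $7/11$ as $k\to\infty$. ∎

## 6. What remains open

The exact values of $\alpha_{\rm RR}$ and $\alpha_{\rm RB}$ in $[1/\varphi,\,7/11]$ remain unknown. Like the construction in [2], ours uses a growing number of agents, so better factors may hold for fixed $n$.

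The mechanism of Theorem 1 uses the numerical bids both to test proposals and to encode appeals, and its equilibrium guarantee concerns pure equilibria only. We do not know whether a mechanism that sees only rankings can satisfy (a), (b) and (c) together.

## References

1. G. Amanatidis, G. Birmpas, F. Fusco, P. Lazos, S. Leonardi, R. Reiffenhäuser. Allocating indivisible goods to strategic agents: Pure Nash equilibria and fairness. WINE 2021; *Mathematics of Operations Research*, 2024. arXiv:2109.08644.
2. G. Amanatidis, H. Aziz, G. Birmpas, F. Fusco, S. Leonardi, R. Reiffenhäuser. Revisiting the fairness of pure Nash equilibria of Round-Robin. arXiv:2610.23686, 2026.
3. G. Amanatidis, G. Birmpas, P. Lazos, S. Leonardi, R. Reiffenhäuser. Round-Robin beyond additive agents: Existence and fairness of approximate equilibria. *Mathematics of Operations Research* 50(4):2717–2737, 2025.
4. G. Amanatidis, G. Birmpas, G. Christodoulou, E. Markakis. Truthful allocation mechanisms without payments: Characterization and implications on fairness. EC 2017.
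5. G. Amanatidis, G. Birmpas, R. Reiffenhäuser. Envy cycle elimination with strategic agents: Best responses and fairness guarantees. arXiv:2605.31253, 2026.
6. H. Aziz, P. Goldberg, T. Walsh. Equilibria in sequential allocation. ADT 2017.
7. E. Maskin. Nash equilibrium and welfare optimality. *Review of Economic Studies* 66:23–38, 1999.
8. T. Saijo. Strategy space reduction in Maskin's theorem: Sufficient conditions for Nash implementation. *Econometrica* 56, 1988.
9. W. Thomson. Divide-and-permute. *Games and Economic Behavior* 52:186–200, 2005.
10. E. R. Arunachaleswaran, S. Barman, N. Rathi. Fair division with a secretive agent. AAAI 2019. arXiv:1811.10859.
11. U. Bhaskar, A. R. Sricharan, R. Vaish. On approximate envy-freeness for indivisible chores and mixed resources. APPROX 2021.
12. A. Kesselman, Z. Lotker, Y. Mansour, B. Patt-Shamir, B. Schieber, M. Sviridenko. Buffer overflow management in QoS switches. *SIAM Journal on Computing* 33(3), 2004.
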